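# Confinement and electron–electron interaction of a quantum dot from its first two capacitance peaks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capacitance and far-infrared spectra of quantum dots are usually interpreted by fitting a model with a few parameters. We prove that, for a circular dot in the effective-mass approximation, no such ansatz is needed in principle. The positions of the two $s$-shell charging peaks, on any interval of magnetic fields, determine the entire confining potential and the entire pair interaction. One far-infrared frequency then fixes the effective mass, the modulus of the $g$-factor and the lever arm. The result holds at every interaction strength, and allows potential steps and the Coulomb singularity. The dependence on errors in the data is logarithmic, and no power-law estimate is possible.

## 1. Introduction

The first two electrons enter a self-assembled InAs dot at different gate voltages, and both voltages shift in a magnetic field. Lorke *et al* [1] combined these shifts with far-infrared spectra to separate the effects of confinement, Coulomb repulsion and magnetic compression. Assuming a parabolic dot and a charging energy $e^2/4\pi\varepsilon\varepsilon_0\ell$, they obtained $\ell=4.4$ nm from one technique and $4.9$ nm from the other. They also found that the parabolic picture fails once the $p$-shell is occupied.

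Later work refined the model by perturbation theory for the higher shells [2], atomistic calculations [3], and three-parameter fits that include thickness and screening [4]. Chaudhuri [5] fitted the first two charging curves of a gated dot with a Gaussian well. These studies start from a prescribed structure or functional form. They leave open whether a different potential, with a different interaction, could give exactly the same peaks.

Classical inverse theorems for confining potentials require infinitely many levels together with norming constants [6, 7]. The closest result we know that uses a single level is due to Hall and Lucha [8]. They showed that the ground-state energy of $-\Delta+t\,g(r)/r$, as a function of $t$, determines $g$ if $g(0)<0$ and $g'\ge0$. That theorem concerns one particle, and its parameter multiplies the unknown potential, which a magnetic field does not.

Here we show that the two $s$-shell peaks determine both unknown functions, without assuming monotonicity, analyticity, weak coupling or separation of the centre-of-mass motion. To our knowledge, this is new even for one electron. Reading spectral data as a perturbed Laplace transform follows Simon's approach to the Weyl function [9]. Our norm is a Gaussian variant of the Fourier norms of Albeverio and Høegh-Krohn [10], and the instability proof uses Mandache's counting argument [11].

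## 2. Model

Put $a=\hbar^2/2m^*$ and $b=eB/2\hbar$. In a perpendicular field, $N$ electrons in the plane have the Hamiltonian $a[H_N(b)+2bL_z]$ plus the Zeeman term, where

$$H_N(b)=\sum_i\left[-\Delta_i+b^2r_i^2+V(r_i)\right]+\sum_{i<j}W(|\mathbf r_i-\mathbf r_j|).\tag{1}$$

We take

$$V=\omega^2r^2+v(r),\qquad W=\lambda/r+w(r),\qquad \omega\ge0,\quad|\lambda|\le M.\tag{2}$$

The real radial functions $v$ and $w$ are *admissible*. This means that each has the form $f_0+\int\hat f(q)e^{iq\cdot \mathbf r}d^2q$, with

$$|f_0|+\int_{|q|\le1}|\hat f|\,d^2q+\sup_{|q|\ge1}|q|^{2-\gamma}|\hat f(q)|\le M\tag{3}$$

for some $M$ and some $\gamma\in[\frac12,1)$. Such functions belong to $L^2+L^\infty$.

The class contains Gaussian wells, image-charge terms and the Coulomb interaction of a layer of finite thickness. It also contains every compactly supported profile of bounded variation, such as a band-offset step. Indeed, such a profile is a superposition of discs, whose transforms are $O(q^{-3/2})$.

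For $N=1,2$ and $b>0$, let $E_N(b)$ be the lowest eigenvalue of (1). It is simple and has a positive eigenfunction [12]. It therefore belongs to $L_z=0$ and, for $N=2$, to the spin singlet. Simplicity also makes $E_N$ real-analytic on $(0,\infty)$ [13].

Let $I\subset(0,\infty)$ be a compact interval of nonzero length on which these $s$-shell states are the physical ground states. The charging peaks then lie at

$$eV_g^{(1)}=\frac{aE_1-\zeta b}{\alpha}+\text{const},\qquad eV_g^{(2)}=\frac{a(E_2-E_1)+\zeta b}{\alpha}+\text{const}.\tag{4}$$

Here $\alpha$ is the lever arm and $\zeta=|g|\mu_B\hbar/e$. The two offsets need not be known. We assume that the model parameters do not depend on field or gate voltage, and that any field dependence of the back contact has been subtracted.

## 3. Results and discussion

Primes refer to a second dot of the same class. Its parameters may all differ from those of the first.

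**Theorem 1.**

(a) *If both peaks (4) of two dots coincide on $I$, then $V-V'$ and $W-W'$ are constants, $a/\alpha=a'/\alpha'$ and $\zeta/\alpha=\zeta'/\alpha'$. If the one-electron resonances $\omega_+$ also coincide at one field, then $m^*$, $|g|$ and $\alpha$ coincide.*

(b) *If $V$, $m^*$ and $\alpha$ are known, the splitting $V_g^{(2)}-V_g^{(1)}$ on $I$ alone determines $|g|$, and determines $W$ up to a constant.*

To describe the effect of errors, we compare the potentials through their integrals over discs:

$$d=\sup_{\rho\le r_0}\left(\Big|\int_{r<\rho}(V-V')\,d^2r\Big|+\Big|\int_{r<\rho}(W-W')\,d^2r\Big|\right).$$

**Theorem 2.** *Fix $\gamma,M,\omega,I$ and $r_0$. There is a constant $C$ such that, if $|E_N-E_N'|\le\epsilon\le\frac13$ on $I$ for $N=1,2$, then*

$$d\le C\,[\log(1/\epsilon)]^{-(1-\gamma)/16}.$$

*For every small $\epsilon$ there are two such dots with $d\ge C^{-1}[\log(1/\epsilon)]^{-4}$.*

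The idea is as follows. To first order, a perturbation $v$ shifts the oscillator ground state by $(z/\pi)\int v\,e^{-zr^2}d^2r$, where $z=\sqrt{b^2+\omega^2}$. This is a Laplace transform in $r^2$. To invert the exact energy, we must control all higher orders on an entire half-plane of complex $z$.

### Continuation to complex frequency

Write $H_N=-\Delta+z^2X^2+U$ on $\mathbb R^{2N}$. For $N=1$, $U=v$. For $N=2$, $U=v(r_1)+v(r_2)+W(|\mathbf r_1-\mathbf r_2|)$, and we use the coordinates $X_\pm=(\mathbf r_1\pm\mathbf r_2)/\sqrt2$. With $\psi=e^{-zX^2/2}u$ and $E=2Nz+\kappa$, the eigenvalue equation becomes

$$(L+U)u=\kappa u,\qquad L=-\Delta+2zX\cdot\nabla.\tag{5}$$

Now let $z=\beta+iy$ with $\beta\ge1$. Constants $C$ are independent of $z$ and uniform over the class (2)–(3). Let $\Sigma_z=\{s+tz:s,t\ge0\}$. This cone has opening less than $\pi/2$, so for $A,A'\in\Sigma_z$,

$$|A+A'|^2\ge|A|^2+|A'|^2,\qquad \operatorname{Re}A\ge|A|\beta/|z|.\tag{6}$$

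Consider the planar Gaussians

$$g(x)=g_0\,e^{-A(x-x_0)^2+ik\cdot(x-x_0)},\qquad |g_0|\le1,\quad x_0,k\in\mathbb R^2,\quad A\in\Sigma_z\setminus\{0\}.$$

Any isotropic complex Gaussian with $\operatorname{Re}A>0$ can be written in this way, with $|g_0|=\sup|g|$. Direct integration gives

$$\Big|\int g\,e^{-i\xi\cdot x}d^2x\Big|=\frac{\pi\sup|g|}{|A|}\,e^{-\nu|\xi-k|^2},\qquad\nu=\operatorname{Re}\frac1{4A}.\tag{7}$$

A *packet* is a function $e^{\eta\cdot X}g(X)$ for $N=1$, or $e^{\eta\cdot X}g_+(X_+)g_-(X_-)$ for $N=2$, with $\eta$ real and $|\eta|\le1$. For $u=O(e^{|X|})$, define $\|u\|_z$ as the least $Q$ such that

$$\Big|\int u\varphi\Big|\le Q\sup_{f\text{ packet}}\Big|\int f\varphi\Big|\qquad\text{whenever }e^{|X|}\varphi\in L^1 .$$

We usually omit the index $z$. The definition has the following consequences.

- We have $|u|\le\|u\|e^{|X|}$. Packets and the constant $1$ have norm at most one.
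- The norm is lower semicontinuous under dominated convergence, and the triangle inequality holds for integrals over a parameter. The continuous functions of finite norm form a Banach space.
- By transposition, a bound for a dilation, or for an integral operator that is absolutely bounded on functions $O(e^{|X|})$, need only be checked on packets.
- Likewise, a bound $|\int uu'\varphi|\le Q\|u\|\|u'\|$, with $e^{2|X|}\varphi\in L^1$, need only be checked on pairs of packets.

**Lemma 1.** *Let $S_\tau=\exp(\tau\Delta/4z)$, with $0<\tau\le1$. Then*

$$\|S_\tau u\|\le C\|u\|,\qquad\|S_\tau(Uu)\|\le C|z|^\gamma\tau^{-1/2}\|u\|.$$

*For $\tau\ge\frac34$, the same bounds hold for $\partial_jS_\tau$ with an extra factor $|z|$.*

*Proof.* Put $K=|z|/\sqrt\beta$, so that $1\le K\le|z|$. On one planar factor,

$$S_\tau(e^{\eta\cdot x}g)=e^{\eta\cdot x}\,m(-i\nabla)g,\qquad m(\xi)=e^{-\tau(\xi-i\eta)^2/4z}.$$

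We have

$$\operatorname{Re}\frac{(\xi-i\eta)^2}{z}=\frac{\beta(\xi^2-\eta^2)-2y\,\xi\cdot\eta}{|z|^2}\ge\frac{\xi^2}{2K^2}-2,$$

and hence $|m(\xi)|\le Ce^{-\tau\xi^2/8K^2}$.

The function $m(-i\nabla)g$ is a Gaussian with parameter $\tilde A=(1/A+\tau/z)^{-1}\in\Sigma_z$. Put $J=1+\tau|A|/|z|$. By (6), $|\tilde A/A|\le\sqrt2/J$ and $1/\nu\le4K^2|A|/|z|$. Apply (7) to both Gaussians and maximize over $\xi$. This gives

$$\sup|m(-i\nabla)g|\le\frac CJ\,e^{-k^2/\Gamma^2},\qquad\Gamma^2=\frac{16K^2J}{\tau}.\tag{8}$$

For a derivative, use

$$i\xi_j+\eta_j=\frac K{2\pi i}\oint_{|t|=1}e^{t(i\xi_j+\eta_j)/K}\,\frac{dt}{t^2}.$$

When $\tau\ge\frac34$, the product of $m$ and this exponential is a Gaussian multiplier bounded by $Ce^{-\tau\xi^2/16K^2}$, for which (8) still holds. A derivative therefore costs a factor $CK\le C|z|$, here and below. The bounds without $U$ follow.

Next insert the Fourier representation of $v$ or $w$. Each plane wave turns a packet into another packet. It shifts the vector $k$ of the factor $g$ (for $N=2$, of $g_-$) by $\sigma q$, with $|\sigma|\in\{1,2^{\pm1/2}\}$. By (3) and symmetric rearrangement,

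$$\frac1J\int|\hat f(q)|\,e^{-|k+\sigma q|^2/\Gamma^2}d^2q\le\frac{C\,\Gamma^\gamma}{J}\le C|z|^\gamma\tau^{-1/2}.$$

To justify the interchange of integrals, truncate at large $|q|$; the omitted part of the potential tends to zero in $L^2$.

For the Coulomb term, use $1/|x|=\pi^{-1/2}\int_0^\infty t^{-1/2}e^{-tx^2}dt$. Multiplication by $e^{-tX_-^2}$ preserves packets and replaces $A$ by $A+t$. Then $J\ge1+\tau t/|z|$, and (8) bounds this contribution by

$$C\int_0^\infty\frac{t^{-1/2}\,dt}{1+\tau t/|z|}=C\pi\,|z|^{1/2}\tau^{-1/2}.$$

Since $\gamma\ge\frac12$, the lemma follows. ∎

From now on, $\theta=(1-\gamma)/2$.

**Lemma 2.** *There is a $\beta_0\ge2$, and there are functions $\kappa_N(z)$ and $u_N(X,z)$ holomorphic in $\operatorname{Re}z>\beta_0$, such that*

$$|\kappa_N|\le C|z|^\gamma,\qquad\|u_N-1\|_z\le C|z|^{-\theta}.$$

*For real $z$, the function $e^{-zX^2/2}u_N$ is the ground state of $H_N$, with energy $2Nz+\kappa_N$.*

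*Proof.* Define

$$\langle\phi\rangle=(S_1\phi)(0)=(z/\pi)^N\int\phi\,e^{-zX^2}dX,$$

$$G\phi(X)=\frac1{2z}\int_0^1\left[(S_{1-\rho^2}\phi)(\rho X)-(S_{1-\rho^2}\phi)(0)\right]\frac{d\rho}\rho .$$

Dilations by $\rho\le1$ preserve packets, so $\|h(\rho\,\cdot)-h(0)\|\le2\|h\|$. For $\rho\le\frac12$, write

$$h(\rho X)-h(0)=\sum_j\int_0^\rho X_j\,(\partial_jh)(sX)\,ds,\qquad X_j=\frac1{2\pi i}\oint_{|t|=1/2}e^{tX_j}\frac{dt}{t^2}.$$

If $f$ is a packet and $s,|t|\le\frac12$, then $e^{tX_j}f(sX)$ is a packet. Hence $\|h(\rho\,\cdot)-h(0)\|\le2\rho\sum_j\|\partial_jh\|$.

By Lemma 1, the bracket in $G(Uu)$ has norm at most $C|z|^\gamma\min(1,\rho|z|)\|u\|$ for $\rho\le\frac12$. For $\rho>\frac12$ its norm is at most $C|z|^\gamma(1-\rho^2)^{-1/2}\|u\|$. Integrating, and treating $Gu$ in the same way, gives

$$\|G(Uu)\|+|z|^\gamma\|Gu\|\le C|z|^{\gamma-1}\log(2+|z|)\,\|u\|\le C|z|^{-\theta}\|u\|.$$

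Lemma 1 also gives $|\langle u\rangle|\le C\|u\|$ and $|\langle Uu\rangle|\le C|z|^\gamma\|u\|$, while $\langle1\rangle=1$. Consider the map

$$u\mapsto1+G\big[(\kappa[u]-U)u\big],\qquad\kappa[u]=\langle Uu\rangle/\langle u\rangle .$$

On a small fixed ball around $1$ we have $|\langle u\rangle|\ge\frac12$. For large $\beta_0$ the map is a contraction of this ball, and its fixed point satisfies the stated bounds. The iterates starting from $1$ are holomorphic in $z$ and converge locally uniformly, so the fixed point is holomorphic.

For real $z$, Mehler's formula reads $(S_{1-\rho^2}\phi)(\rho X)=e^{-tL}\phi(X)$ with $\rho=e^{-2zt}$. Thus $LG\phi=\phi-\langle\phi\rangle$ in the sense of distributions, and the fixed point solves (5).

Both $U$ and $|U|$ are infinitesimally form-bounded with respect to $-\Delta$. The function $\psi=e^{-zX^2/2}u$ is bounded, has Gaussian decay, and satisfies $U\psi\in H^{-1}$. It therefore lies in the form domain and is an eigenfunction.

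Finally, $H_N\ge\frac78(-\Delta+z^2X^2)-C$. For large $z$, the second eigenvalue thus exceeds $(2N+1)z$. The eigenvalue $2Nz+O(z^\gamma)$ must be the lowest one. ∎

### Inversion

Let $\delta(r)$ be a linear combination of an admissible function, $1/r$ and $r^2$. Put $p=2/\theta\ge8$ and $p'=p/(p-1)$, and define

$$F(z)=\int\delta\,e^{-zr^2}d^2r=\pi\int_0^\infty\delta(\sqrt s)\,e^{-zs}ds,\qquad n(\beta)=\|F(\beta+i\,\cdot)\|_{L^p(\mathbb R)}.$$

Since $p'<2$, the function $\delta(\sqrt s)e^{-s}$ belongs to $L^{p'}$. By the Hausdorff–Young inequality, $n(\beta)$ is finite for $\beta\ge1$.

**Lemma 3.** *Let $\beta\ge2$, and let $f=\exp(-Ar^2+\text{terms affine in }\mathbf r)$ satisfy $|f|\le e^{2r}$. Then*

$$\Big|\int\delta\,e^{-zr^2}f\,d^2r\Big|\le Cn(\beta-1),\qquad\Big|\int_{r<\rho}\delta\,d^2r\Big|\le Ce^{\beta\rho^2}n(\beta).\tag{9}$$

*Proof.* The bound on $f$ forces $\operatorname{Re}A\ge0$. Let $\Phi(t)=\int f\,e^{-(1+it)r^2}d^2r$. By (7), $|\Phi(t)|\le C/|1+it+A|$, so $\|\Phi\|_{p'}\le C$. Average $f$ over angles and apply Parseval's formula in $s=r^2$:

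$$\int\delta\,e^{-zr^2}f\,d^2r=\frac1{2\pi^2}\int F(z-1-it)\,\Phi(t)\,dt .$$

Hölder's inequality gives the first bound. For the second, pair $\delta(\sqrt s)e^{-\beta s}$ with $e^{\beta s}\mathbf 1_{[0,\rho^2]}$. The Fourier transform of the latter is at most $2e^{\beta\rho^2}/|1+it|$, which lies in $L^{p'}$. ∎

Let $u,u'$ be the functions of Lemma 2 for two dots, and write $uu'-1=(u-1)u'+(u'-1)$. For $N=1$, a product of two packets is a function $f$ as in Lemma 3. Therefore

$$\Big|\int\delta\,e^{-zr^2}uu'\,d^2r-F(z)\Big|\le C|z|^{-\theta}n(\beta-1).\tag{10}$$

This remains true if $u$ and $u'$ are evaluated at two different frequencies, provided that both lie in the half-plane of Lemma 2 and have modulus comparable to $|z|$.

For $N=2$, let $x$ be any one of $\mathbf r_1$, $\mathbf r_2$, $X_-$. Complete it to orthogonal coordinates $(x,\tilde x)$. In a product $ff'$ of two packets, the coefficient $A$ of $-\tilde x^2$ in the exponent lies in $\Sigma_z$, so $|z+A|\ge|z|$. By (7), the function $(z/\pi)\int e^{-z\tilde x^2}ff'\,d^2\tilde x$ is then an isotropic Gaussian in $x$ bounded by $Ce^{2|x|}$. Lemma 3 now gives

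$$\Big|\frac z\pi\int\delta(|x|)\,e^{-zX^2}uu'\,dX-F(z)\Big|\le C|z|^{-\theta}n(\beta-1).\tag{11}$$

We also need the exact identity for the real ground states $\psi,\psi'$ of two dots in the same field:

$$(E_N-E_N')\int\psi\psi'=\int(H_N-H_N')\,\psi\psi'.\tag{12}$$

On the right, $H_N-H_N'$ is multiplication by the difference of the potentials.

**Proof of Theorem 1.** Absorb the offsets in (4) into the constant terms of $v$ and $w$. By analyticity, the right-hand sides of (4) agree for all $b>0$. This is a statement about the functions $E_N$, and holds whether or not the physical ground state changes at higher fields.

Lemma 2 gives $E_N=2Nb+o(b)$. The two asymptotic slopes in (4) are thus $(2a\mp\zeta)/\alpha$. They determine $a/\alpha$ and $\zeta/\alpha$. Hence $E_1=E_1'$ and $E_2=E_2'$ for all $b>0$.

*The confinement.* Put

$$\Omega=z+\frac{\omega^2-\omega'^2}{4z},\qquad\Omega'=z-\frac{\omega^2-\omega'^2}{4z}.$$

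Then $\Omega^2-\omega^2=\Omega'^2-\omega'^2$. For large real $z$, these are therefore the oscillator frequencies of the two dots in one and the same field. Since $\Omega+\Omega'=2z$, equation (12) reads

$$\int(V-V')\,e^{-zr^2}\,u_1(\mathbf r,\Omega)\,u_1'(\mathbf r,\Omega')\,d^2r=0 .$$

By the identity theorem, this holds on a half-plane $\operatorname{Re}z\ge\beta_1$. Apply (10) with $\delta=V-V'$ to get

$$|F(z)|\le C|z|^{-\theta}n(\beta-1).$$

Now $\int|\beta+iy|^{-\theta p}dy=\pi/\beta$. Taking the $L^p$ norm in $y$ gives

$$n(\beta)\le C\beta^{-1/p}\,n(\beta-1).\tag{13}$$

Iteration yields $n(\beta_1+j)\le C^j(j!)^{-1/p}n(\beta_1)$, which decays faster than any exponential. By (9), the integral of $\delta$ over every centred disc vanishes. Since $\delta$ is radial, $V=V'$ almost everywhere.

*The interaction.* We now know that $V=V'$, so both dots have the same $z$. For $N=2$, equation (12) and the identity theorem give

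$$\int(W-W')(\sqrt2\,|X_-|)\,e^{-zX^2}u_2u_2'\,dX=0$$

on a half-plane. Equation (11), with $\delta(r)=(W-W')(\sqrt2\,r)$, leads again to (13). Hence $W=W'$.

*The energy scale.* We have $\hbar\omega_+=a\,(E_p+2b-E_1)$, where $E_p$ is the lowest level of $H_1(b)$ with $L_z=1$. The bracket is positive and is determined by $V$. One value of $\omega_+$ therefore fixes $a$, and with it $m^*$, $\alpha$ and $|g|$. This proves (a).

For (b), the splitting gives $a(E_2-2E_1)+2\zeta b$ up to a constant. Its asymptotic slope is $2\zeta$. Since $E_1$ is known, so is $E_2$ up to a constant, and the argument for the interaction applies. ∎

### Effect of errors

**Proof of Theorem 2.** Both dots now have the same $z=\sqrt{b^2+\omega^2}$.

*Uniform analyticity.* The gap above $E_N$ is bounded below, uniformly over the class and over $z$ in a compact subset of $(0,\infty)$. To see this, suppose that the gap tends to zero along a sequence.

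By (3), the parts of $v$ and $w$ with $|q|\le1$ are bounded and equicontinuous. The remaining parts are bounded in $H^s$ for $0<s<1-\gamma$. Along a subsequence, $z$ and $\lambda$ therefore converge, and $v,w$ converge in $L^2_{\rm loc}$ to functions in $L^2+L^\infty$. The term $z^2X^2$ controls the tails, so the quadratic forms converge in norm on the oscillator form domain. The limit would have a degenerate ground state, which is impossible [12].

Analytic perturbation theory [13] now extends $\kappa_N$ to a fixed complex neighbourhood of any compact segment of $(0,\infty)$, with a uniform bound.

*Propagation of the error.* Put $D=(\kappa_N-\kappa_N')/z$ and $\Lambda=\log(1/\epsilon)$. The function $D$ is holomorphic and uniformly bounded on a fixed connected domain. This domain contains the image of $I$ and the half-plane of Lemma 2.

The two-constants theorem [14] gives $|D|\le C\epsilon^{c}$, for some $c>0$, on the segment $\beta=\beta_0+1$, $|y|\le1$. In the half-plane to its right, this segment has harmonic measure at least $c/|z|^2$ at points with $\beta\ge\beta_0+2$. A second application gives

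$$|D|\le Ce^{-c\Lambda/|z|^2}\le C\,(|z|^2/\Lambda)^\theta .$$

Lemma 2 gives $|D|\le C|z|^{-2\theta}$. The geometric mean of these two bounds, with weights $\frac14$ and $\frac34$, is

$$|D(z)|\le C\Lambda^{-\theta/4}|z|^{-\theta}.\tag{14}$$

*Inversion.* Let $n_V$ and $n_W$ be the functions $n$ for $\delta=V-V'$ and $\delta(r)=(W-W')(\sqrt2\,r)$. Continue (12) to the half-plane, and multiply it by $z/\pi$ when $N=2$. Equations (6) and (7) give $|\int e^{-zX^2}uu'|\le C|z|^{-N}$, so the left side is at most $C|D|$. Equations (10), (11) and (14) then yield

$$n_V(\beta)\le C\Lambda^{-\theta/4}+C\beta^{-1/p}n_V(\beta-1),$$

$$n_W(\beta)\le 2n_V(\beta)+C\Lambda^{-\theta/4}+C\beta^{-1/p}(n_V+n_W)(\beta-1).$$

The sum $n=n_V+n_W$ therefore satisfies $n(\beta)\le C\Lambda^{-\theta/4}+C\beta^{-1/p}n(\beta-1)$.

Put $T=\max(1,r_0^2)$, and fix $\beta_2\ge\beta_0+2$ so large that $C\beta_2^{-1/p}\le e^{-2T}$. Iteration gives $n(\beta_2+j)\le C(\Lambda^{-\theta/4}+e^{-2Tj})$. By (9),

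$$d\le Ce^{Tj}\big(\Lambda^{-\theta/4}+e^{-2Tj}\big).$$

The choice $j=\lceil(\theta/8T)\log\Lambda\rceil$ gives $d\le C\Lambda^{-\theta/8}$, which is the upper bound.

*The lower bound.* Fix $W$, and divide $(r_0/2,r_0)$ into $j$ equal intervals. Let $v$ equal either $0$ or $c/j$ on each interval, and vanish elsewhere. These $2^j$ profiles have variation at most $2c$, so they satisfy (3) if $c$ is small. Any two of them have $d\ge c'j^{-2}$, as the first interval on which they differ shows.

Their functions $E_1,E_2$ are holomorphic and uniformly bounded on a fixed neighbourhood of $I$. Cover $I$ by finitely many small discs. In each disc, keep $C\Lambda$ Taylor coefficients and round them to accuracy $\epsilon/C$. This sorts the data into at most $e^{C\Lambda^2}$ classes, within each of which the energies differ by at most $\epsilon$ on $I$.

If $j$ is a sufficiently large multiple of $\Lambda^2$, two profiles fall into the same class. For this pair, $d\ge c''\Lambda^{-4}$. ∎

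### Consequences

Theorem 1 fixes the Hamiltonian (1) for every electron number, up to constants. Within this model, the $p$-shell charging energies and the split $\omega_+$ modes observed in [1] are therefore determined by the two $s$-shell peaks and one resonance frequency.

No change of confinement can be hidden by a compensating change of interaction, mass or $g$-factor. In particular, exact agreement with the parabolic Coulomb model on any field interval forces the dot to be parabolic and the interaction to be Coulombic. Part (b) shows that, for known confinement, the magnetic compression of the peak splitting measured in [1] encodes the whole function $W(r)$.

Theorem 2 limits what finite precision can deliver. Two profiles can differ by an inverse power of $\log(1/\epsilon)$ while their energies agree to within $\epsilon$. A good fit therefore does not certify the fine structure of a potential. We do not claim that either exponent in Theorem 2 is optimal.

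Circular symmetry is essential for recovering $V$ from the first peak. The elliptic potential $\omega_x^2x^2+\omega_y^2y^2$ has ground-state energy $a\,[(\omega_x+\omega_y)^2+4b^2]^{1/2}$. This equals that of a circular dot with $\omega=(\omega_x+\omega_y)/2$. The small anisotropy noted in [1], like band non-parabolicity, lies outside the model treated here.
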